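# Continuous dependence for a degenerate parabolic-hyperbolic equation with Lévy noise: a proof without BV estimates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the continuous dependence estimate of Koley, Majee and Vallet for degenerate parabolic-hyperbolic equations driven by Lévy noise. Two entropy solutions are compared at equal times by Itô's product rule. The space variable is doubled with an exponential kernel, which turns the flux and diffusion errors into a coefficient in Gronwall's lemma. The proof starts from the definition of an entropy solution. It uses no viscous approximation, no $L^1$ or BV bound for solutions, and no well-posedness theorem.

## 1. Introduction

This article concerns the stability, under changes of all the data, of the Cauchy problem

$$
\begin{cases}
du-\operatorname{div}f(u)\,dt-\Delta A(u)\,dt=\sigma(u)\,dW(t)+\displaystyle\int_{|z|>0}\eta(u;z)\,\widetilde N(dz,dt)&\text{in }(0,T)\times\mathbb R^d,\\
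u(0,\cdot)=u_0 .
\end{cases}\tag{1.1}
$$

Here $W$ is a real Brownian motion and $\widetilde N=N-m(dz)\,dt$ is a compensated Poisson random measure, both relative to a filtered probability space $(\Omega,\mathcal F,\{\mathcal F_t\},\mathbb P)$. After augmentation we may assume that the filtration satisfies the usual conditions. The function $A$ is nondecreasing and may be constant on intervals, so solutions can be discontinuous.

### 1.1. Stochastic balance laws

For $A=0$, Kružkov's doubling of variables [16] was adapted to multiplicative noise by Feng and Nualart [13], through a strengthened entropy condition. Bauzet, Vallet and Wittbold [1] compared entropy solutions with viscous solutions instead. Debussche and Vovelle [12] avoided doubling time by applying Itô's product rule to a kinetic formulation. Continuous dependence on the nonlinearities was derived from BV bounds by Chen, Ding and Karlsen [7] for Brownian noise, and by Biswas, Koley and Majee [4] for Lévy noise.

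### 1.2. Degenerate stochastic balance laws

Without noise, uniqueness for (1.1) is due to Carrillo [6]. For continuous dependence see Cockburn and Gripenberg [10] and Chen and Karlsen [8]. Stochastic well-posedness is treated in [2, 5], and the estimate proved below is the Main Theorem of Koley, Majee and Vallet [15].

Several later works deal with Brownian noise. Bhauryal, Koley and Vallet [3] treat fractional diffusion through BV bounds for viscous solutions. Dareiotis, Gerencsér and Gess [11] prove stability for porous medium equations using a strong entropy property. Closest to our method, Chen and Pang [9] compare kinetic solutions by the product rule, and obtain continuous dependence after proving a fractional BV estimate.

We now fix the notion of solution. An *entropy* is a nonnegative convex function $S\in C^2(\mathbb R)$ with $S'$ and $S''$ bounded. Set

$$
G(r)=\int_0^r\sqrt{A'},\qquad \zeta(r)=\int_0^rS'f',\qquad \nu(r)=\int_0^rS'A',
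$$

$$
\mathcal LS(r)=\tfrac12\sigma(r)^2S''(r)+\int_{|z|>0}\big(S(r+\eta(r;z))-S(r)-\eta(r;z)S'(r)\big)\,m(dz).
$$

Given a process $u$ and $\psi\in C_c^\infty(\mathbb R^d)$, put

$$
\begin{aligned}
Z^S_t={}&\int S(u_0)\psi\,dx+\int_0^t\!\!\int\Big\{\nu(u)\Delta\psi-\zeta(u)\cdot\nabla\psi+\big(\mathcal LS(u)-S''(u)|\nabla G(u)|^2\big)\psi\Big\}\,dx\,d\tau\\
&+\int_0^t\!\!\int\sigma(u)S'(u)\psi\,dx\,dW(\tau)+\int_0^t\!\!\int_{|z|>0}\!\int\big(S(u+\eta(u;z))-S(u)\big)\psi\,dx\,\widetilde N(dz,d\tau).
\end{aligned}\tag{1.2}
$$

**Definition 1.1 (Stochastic entropy solution).** A predictable $L^2(\mathbb R^d)$-valued process $u$ is an entropy solution of (1.1) if the following hold.

(i) $\sup_{t\le T}\mathbb E\|u(t)\|_2^2<\infty$ and $G(u)\in L^2((0,T)\times\Omega;H^1(\mathbb R^d))$.

(ii) For every entropy $S$, every $0\le\psi\in C_c^\infty(\mathbb R^d)$ and every $0\le\theta\in C_c^1([0,T))$,

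$$
\theta(0)Z_0^S+\int_0^T\theta\,dZ^S+\int_0^T\theta'(t)\int S(u(t,x))\psi(x)\,dx\,dt\ge0\qquad\text{a.s.}\tag{1.3}
$$

This is [15, Definition 1.3] restricted to test functions $\theta(t)\psi(x)$ and to entropies with bounded derivatives, with the jump terms rewritten by Taylor's formula. Hence every entropy solution in the sense of [15] is one in our sense.

### 1.3. Scope and outline of the paper

The proof in [15] first establishes uniform $L^1$ and BV bounds for viscous approximations. It then compares solutions with two different viscosities, after mollifying in time, in space and in the value of the solution. These five parameters are removed by means of limit lemmas and convergence theorems from earlier papers. We replace this scheme by three observations.

1. Tested in space, an entropy of a solution is an explicit semimartingale minus an increasing process. In the product rule the increasing parts have a favourable sign, even at the jumps of the noise. So two entropy solutions can be compared directly.

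2. If the doubling kernel satisfies $|\nabla\rho_\delta|\le\rho_\delta/\delta$ and $\Delta\rho_\delta\le\rho_\delta/\delta^2$, the flux and diffusion errors are bounded by a multiple of the quantity being estimated. The same estimate for the pair $(u,u)$ undoes the doubling. Total variation is then needed only at time zero.

3. For the entropy $\sqrt{w^2+\xi^2}-\xi$, concavity of the square root gives the jump term the same bound as the Brownian term.

The use of the product rule comes from [12]. The treatment of the parabolic dissipation in Lemma 4.1, which produces $(\sqrt{A'}-\sqrt{B'})^2$, follows [6, 8, 10]; see also [11] and [15, Section 6]. The entropy in the third observation is a classical regularization of $|w|$. Weights that dominate their own derivatives are a standard means of localizing at infinity, as in [15, Section 6]. Here such a weight is used in the variable $x-y$, at the small scale $\delta$. We have not seen this use of it, or the sign argument at jump times, in earlier work.

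Section 2 states the theorem. Section 3 proves the first observation, and Section 4 derives the estimate. Only textbook facts on Sobolev functions and semimartingales [14, Chapters I–II] are assumed.

## 2. Technical Framework and Statement of the Main Result

Write $|w|_{BV}=\|w\|_1+TV(w)$. The hypotheses are those of [15].

- **(A.1)** $u_0$ is $\mathcal F_0$-measurable and $\mathbb E\big[\|u_0\|_2^2+|u_0|_{BV}\big]<\infty$.
- **(A.2)** $A$ is nondecreasing and Lipschitz, $A(0)=0$, and $A''\in L^\infty$.
- **(A.3)** $f:\mathbb R\to\mathbb R^d$ is Lipschitz and $f(0)=0$.
- **(A.4)** $\sigma(0)=0$ and $|\sigma(r)-\sigma(s)|\le K|r-s|$.
- **(A.5)** $\eta(0;z)=0$ and $|\eta(r;z)-\eta(s;z)|\le\lambda^*|r-s|(1\wedge|z|)$, with $\lambda^*\in(0,1)$.
- **(A.6)** $m$ is a Radon measure on $\mathbb R\setminus\{0\}$ with $\int(1\wedge|z|^2)\,m(dz)<\infty$.

For two sets of data $(u_0,f,A,\sigma,\eta)$ and $(v_0,g,B,\widetilde\sigma,\widetilde\eta)$, take common constants $K,\lambda^*$ and define

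$$
L^2=K^2+(\lambda^*)^2\int_{|z|>0}(1\wedge|z|^2)\,m(dz),
$$

$$
\mathcal E=\sup_{r\ne0}\frac{|\sigma(r)-\widetilde\sigma(r)|}{|r|},\qquad
\mathcal D=\sup_{r\neq0}\int_{|z|>0}\frac{|\eta(r;z)-\widetilde\eta(r;z)|^2}{r^2}\,m(dz),\qquad
\gamma=\sqrt{\mathcal E^2+\mathcal D}.
$$

A tilde, as in $\widetilde G,\widetilde{\mathcal L},\widetilde Z$, marks objects built from the second set of data.

**Main Theorem (Continuous dependence estimate).** *Suppose that both sets of data satisfy (A.1)–(A.6) and that $f''\in L^\infty$. Let $u$ and $v$ be any corresponding entropy solutions, and let $\Phi\in L^1(\mathbb R^d)$ with $0\le\Phi\le1$. Then, for a.e. $t\in(0,T)$,*

$$
\begin{aligned}
\mathbb E\int|u(t,x)-v(t,x)|\Phi(x)\,dx\le C_Te^{Ct}\Big\{&\mathbb E\|u_0-v_0\|_1+\max\{\mathcal E,\sqrt{\mathcal D}\}\sqrt t+\|f'-g'\|_\infty t\\
&+\max\big\{\sqrt{\|A'-B'\|_\infty},\sqrt{\mathcal E},\sqrt[4]{\mathcal D}\big\}\sqrt t\Big\}.
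\end{aligned}\tag{2.1}
$$

*One can take $C=2L^2+\|A''\|_\infty^2$, and $C_T$ depending only on $T$, $d$, $\|f''\|_\infty$, $\|\Phi\|_1$ and the expectation in (A.1).*

**Remark 2.1.** The proof gives the explicit and slightly sharper bound (4.6). It uses neither $\lambda^*<1$ nor the bounded variation of $v_0$, $u(t)$ or $v(t)$. The second moment of $u_0$ is not displayed among the dependencies of $C_T$ in [15], but it enters there too, through the noise terms $\mathcal A_6$ and $\mathcal A_9$ of [15, Section 4].

We close the section with the two functions on which the proof rests.

*The kernel.* Let $\rho$ be the probability density on $\mathbb R^d$ proportional to $e^{-\sqrt{1+|x|^2}}$, and put $\rho_\delta(x)=\delta^{-d}\rho(x/\delta)$. The function $\sqrt{1+|x|^2}$ is convex and $1$-Lipschitz. Hence

$$
|\nabla\rho_\delta|\le\frac{\rho_\delta}{\delta},\qquad\Delta\rho_\delta\le\frac{\rho_\delta}{\delta^2},\qquad\int|x|\rho_\delta\,dx=c_d\,\delta,\tag{2.2}
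$$

where $c_d=\int|x|\rho\,dx$.

*The entropy.* For $\xi>0$ put $\langle w\rangle=\sqrt{w^2+\xi^2}$ and $\beta(w)=\beta_\xi(w)=\langle w\rangle-\xi$. Since $w^2=\beta(w)(\langle w\rangle+\xi)$ and $\beta''(w)=\xi^2/\langle w\rangle^3$,

$$
|w|-\xi\le\beta(w)\le|w|,\qquad\frac{w^2}{\langle w\rangle}\le2\beta(w),\qquad0<\beta''(w)\le\frac1{\langle w\rangle}.\tag{2.3}
$$

Concavity of the square root gives $\langle w+h\rangle\le\langle w\rangle+(2wh+h^2)/(2\langle w\rangle)$, that is,

$$
\beta(w+h)-\beta(w)-h\beta'(w)\le\frac{h^2}{2\langle w\rangle}.\tag{2.4}
$$

For a locally bounded measurable function $c(r,s)$ define

$$
Q[c](a,b)=\int_b^a\!\!\int_b^r\beta''(r-s)\,c(r,s)\,ds\,dr=\int_b^a\!\!\int_s^a\beta''(r-s)\,c(r,s)\,dr\,ds .
$$

For either order of $a$ and $b$, this is the integral of $c$ against a positive measure on a triangle. Moreover,

$$
Q[1](a,b)=\beta(a-b),\qquad Q\big[|r-s|\big](a,b)\le\xi\,\beta(a-b).\tag{2.5}
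$$

The inequality follows by integrating $\int_0^w p\,\beta''(p)\,dp=\xi\beta(w)/\langle w\rangle\le\xi\beta'(w)$ over $0\le w\le|a-b|$.

## 3. An Itô–Lévy Inequality for Two Entropy Solutions

Inside double integrals, $u$ stands for $u(t,x)$ and $v$ for $v(t,y)$. Let $H(r,s)$ be a $C^2$ function with bounded first and second derivatives. Its Itô–Lévy correction is

$$
\mathcal NH=\tfrac12\big(\sigma^2H_{rr}+2\sigma\widetilde\sigma H_{rs}+\widetilde\sigma^2H_{ss}\big)+\int_{|z|>0}\big(H(r+\eta,s+\widetilde\eta)-H-\eta H_r-\widetilde\eta H_s\big)\,m(dz),
$$

where $\sigma,\eta$ are evaluated at $r$ and $\widetilde\sigma,\widetilde\eta$ at $s$. For a smooth weight $\Psi(x,y)$ put

$$
I_t=\mathbb E\iint H(u,v)\,\Psi\,dx\,dy,
$$

with $I_0$ formed from $u_0$ and $v_0$, and

$$
\begin{aligned}
J_t=\mathbb E\iint\Big\{&\int_v^uH_r(r,v)\big(A'(r)\Delta_x\Psi-f'(r)\cdot\nabla_x\Psi\big)\,dr\\
&+\int_u^vH_s(u,s)\big(B'(s)\Delta_y\Psi-g'(s)\cdot\nabla_y\Psi\big)\,ds\\
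&+\Big(\mathcal NH(u,v)-H_{rr}(u,v)|\nabla G(u)|^2-H_{ss}(u,v)|\nabla\widetilde G(v)|^2\Big)\Psi\Big\}\,dx\,dy .
\end{aligned}
$$

For smooth solutions, Itô's formula says that $dI_t/dt=J_t$. Entropy solutions retain one half of this identity.

**Proposition 3.1.** *For $H(r,s)=\beta_\xi(r-s)$ and $\Psi(x,y)=\rho_\delta(x-y)$,*

$$
I_t\le I_0+\int_0^tJ_\tau\,d\tau\qquad\text{for a.e. }t\in(0,T).\tag{3.1}
$$

*Proof.* Until the last step we take $\Psi=\psi(x)\widetilde\psi(y)$ with $0\le\psi,\widetilde\psi\in C_c^\infty(\mathbb R^d)$.

**Step 1: one solution.** Let $S$ be an entropy. By Definition 1.1(i), the drift in (1.2) is integrable and the stochastic integrals are square integrable martingales. Integration by parts turns (1.3) into

$$
-\int_0^T\theta'(t)\Big(Z_t^S-\int S(u(t))\psi\,dx\Big)\,dt\ge0 .
$$

By separability this holds almost surely for all $0\le\theta\in C_c^1([0,T))$ at once. So the expression in parentheses agrees, for a.e. $t$, with a nonnegative, nondecreasing, right-continuous function $D^S_t$. This process is adapted, being the limit as $h\downarrow0$ of the averages of that expression over $[t,t+h]$. Thus

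$$
\int S(u(t))\psi\,dx=Z^S_t-D_t^S\qquad\text{for a.e. }(t,\omega).\tag{3.2}
$$

We set $D^S_{0-}=0$ and $Z^S_{0-}=Z^S_0$.

Let $\mathcal S$ be the linear span of the entropies. The representation (3.2) extends to $S\in\mathcal S$, with $D^S$ of finite variation and linear in $S$ up to indistinguishability. Note that $C_c^2(\mathbb R)\subset\mathcal S$, because adding a large multiple of $\sqrt{1+r^2}$ turns such a function into an entropy.

**Step 2: finite sums of products.** Suppose that

$$
H(r,s)=\sum_{i=1}^kS_i(r)\widetilde S_i(s),\qquad S_i,\widetilde S_i\in\mathcal S,
$$

is nonnegative and convex in each variable separately. Suppose also that in each product either both factors are bounded or one is constant. We prove (3.1) for this $H$.

Write $S=(S_i)$ and $\widetilde S=(\widetilde S_i)$. Let $X=Z-D$ and $Y=\widetilde Z-\widetilde D$ be the $\mathbb R^k$-valued processes that Step 1 associates with $(u,S,\psi)$ and $(v,\widetilde S,\widetilde\psi)$. We use the product rule $d(X\cdot Y)=Y_-\cdot dX+X_-\cdot dY+d[X,Y]$, with brackets summed over components. Since $D$ and $\widetilde D$ have finite variation,

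$$
d[X,Y]=d[Z,\widetilde Z]-(Z-Z_-)\cdot d\widetilde D-(Y-Y_-)\cdot dD.
$$

Hence, including a possible jump at time $0$,

$$
d(X\cdot Y)=Y_-\cdot dZ+X_-\cdot d\widetilde Z+d[Z,\widetilde Z]-Y\cdot dD-(Z-D_-)\cdot d\widetilde D.\tag{3.3}
$$

We claim that $Y\cdot dD$ and $(Z-D_-)\cdot d\widetilde D$ are nonnegative measures. Consider the closed convex cones

$$
\mathcal C=\{c\in\mathbb R^k:c\cdot S\text{ is an entropy}\},\qquad\widetilde{\mathcal C}=\{c\in\mathbb R^k:c\cdot\widetilde S\text{ is an entropy}\}.
$$

By Step 1, $c\cdot dD\ge0$ almost surely for each $c\in\mathcal C$. Write $dD=e\,|dD|$ and use a countable dense subset of $\mathcal C$. Almost surely, for $|dD|$-a.e. $t$, we then have $c\cdot e_t\ge0$ for all $c\in\mathcal C$. The same holds for $\widetilde D$ and $\widetilde{\mathcal C}$. It therefore suffices to show that, almost surely,

$$
Y_t\in\mathcal C\quad\text{and}\quad Z_t-D_{t-}\in\widetilde{\mathcal C}\qquad\text{for all }t.\tag{3.4}
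$$

The hypothesis on $H$ says that $\widetilde S(s)\in\mathcal C$ and $S(r)\in\widetilde{\mathcal C}$ for all $r,s$. By (3.2) and closedness of the cones, $Y_t\in\mathcal C$ and $X_{t-}\in\widetilde{\mathcal C}$ for all $t$. This gives (3.4) whenever $Z$ does not jump at $t$, since then $Z_t-D_{t-}=X_{t-}$.

The process $Z$ jumps only at the atoms $(t,z)$ of $N$. The set

$$
\Gamma=\Big\{(t,\omega):X_{t-}\ne\int S(u(t))\psi\,dx\Big\}
$$

is predictable and $dt\otimes\mathbb P$-null. So $\mathbb E\int\mathbf 1_\Gamma\,N(dz,dt)=\mathbb E\int\mathbf 1_\Gamma\,m(dz)\,dt=0$. Almost surely, at every atom, (1.2) therefore gives

$$
Z_t-D_{t-}=X_{t-}+(Z_t-Z_{t-})=\int S\big(u(t)+\eta(u(t);z)\big)\psi\,dx\in\widetilde{\mathcal C}.
$$

This proves (3.4) and the claim.

Now drop the last two terms of (3.3), integrate over $[0,t]$ and take expectations. The stochastic integrals have mean zero, because in each of them either the factor $X^i_-$ or $Y^i_-$ is bounded, or the martingale it multiplies vanishes. By the Itô isometry, $\mathbb E[Z^i,\widetilde Z^i]_t$ is the expected integral, against $\Psi\,dx\,dy\,d\tau$, of

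$$
\sigma(u)\widetilde\sigma(v)S_i'(u)\widetilde S_i'(v)+\int_{|z|>0}\big(S_i(u+\eta)-S_i(u)\big)\big(\widetilde S_i(v+\widetilde\eta)-\widetilde S_i(v)\big)\,m(dz).
$$

Adding the drift terms $\widetilde S_i(v)\mathcal LS_i(u)+S_i(u)\widetilde{\mathcal L}\widetilde S_i(v)$ and summing over $i$ gives $\mathcal NH(u,v)$.

The other drift terms give the rest of $J_\tau$, except that the two inner integrals start at $0$. Moving their lower limits to $v$ and $u$ changes nothing, since derivatives of $\psi$ and $\widetilde\psi$ have integral zero. This proves (3.1).

**Step 3: the function $H=\beta_\xi(r-s)$.** Fix $\chi\in C_c^\infty((-2,2))$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. Choose a polynomial $p_n$ within $1/n$ of $H$ in $C^2([-2n,2n]^2)$, and let $P_n=\chi(r/n)\chi(s/n)p_n$.

On that square $H$ is convex, $0\le H\le4n$, and $|H_r|,|H_s|\le1$. Hence $P_n\ge-1/n$ and $\partial_r^2P_n,\partial_s^2P_n\ge-C_0/n$, with $C_0$ depending only on $\chi$. Also $P_n$ vanishes outside the square, and $\beta_n''\ge1/(12n)$ on $[-2n,2n]$. It follows that

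$$
H_n(r,s)=P_n(r,s)+12C_0\big(\beta_n(r)+\beta_n(s)\big)+\frac1n
$$

satisfies the hypotheses of Step 2.

The functions $H_n$ and their derivatives up to order two converge pointwise to those of $H$, and their first and second derivatives are bounded uniformly in $n$. In particular, the jump integrand in $\mathcal NH_n$ is bounded by a fixed multiple of $(r^2+s^2)(1\wedge|z|^2)$. Dominated convergence gives (3.1) for $H$.

**Step 4: the weight $\Psi=\rho_\delta(x-y)$.** For this $H$, the coefficients of $\Psi$ and of its derivatives in $I_t$ and $J_t$ are bounded by a multiple of

$$
u^2+v^2+|\nabla G(u)|^2+|\nabla\widetilde G(v)|^2 .
$$

Let $j$ be an even, compactly supported mollifier. Apply Step 3 with $\Psi=j(x-a)j(y-b)$ and integrate against $\rho_\delta(a-b)\,da\,db$. By the bound above and Fubini's theorem, (3.1) holds for $\Psi=(\rho_\delta*j*j)(x-y)$. Finally, let $j$ concentrate at the origin along a sequence. Then $\rho_\delta*j*j\to\rho_\delta$ in $W^{2,1}(\mathbb R^d)$, and the same bound allows passage to the limit. $\square$

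## 4. Proof of the Main Theorem

Fix $\xi,\delta>0$. The quantity to be estimated is

$$
F_{u,v}(t)=\mathbb E\iint\beta_\xi\big(u(t,x)-v(t,y)\big)\rho_\delta(x-y)\,dx\,dy,
$$

with $F_{u,v}(0)$ formed from the initial data. It is bounded in $t$, since $\beta_\xi(w)\le w^2/(2\xi)$. Below, $Q[c]$ is evaluated at $(u,v)$, and $\rho_\delta$ and its derivatives at $x-y$.

**Lemma 4.1.** *For a.e. $(t,\omega)$,*

$$
\iint\beta''(u-v)\,\nabla G(u)\cdot\nabla\widetilde G(v)\,\rho_\delta\,dx\,dy=\iint Q\big[\sqrt{A'(r)B'(s)}\big]\,\Delta\rho_\delta\,dx\,dy .
$$

*Proof.* For bounded continuous $\phi$ we have the chain rule

$$
\nabla\int_0^u\phi(r)\sqrt{A'(r)}\,dr=\phi(u)\nabla G(u).
$$

Indeed, if $G^{-1}$ is a right inverse of $G$ on its range, the integral equals $\int_0^{G(u)}\phi\circ G^{-1}$. This is a Lipschitz function of $G(u)\in H^1$, with gradient $\phi(G^{-1}(G(u)))\nabla G(u)$. We have $G^{-1}(G(u))=u$ outside countably many level sets of $G(u)$, and $\nabla G(u)=0$ a.e. on each of these.

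Put $q(a,b)=\int_b^a\beta''(r-b)\sqrt{A'(r)}\,dr$, which is bounded and continuous. Then $Q[\sqrt{A'(r)B'(s)}]=\int_v^uq(u,s)\sqrt{B'(s)}\,ds$, and the chain rule gives

$$
\nabla_xq(u,v)=\beta''(u-v)\nabla G(u),\qquad\nabla_yQ\big[\sqrt{A'(r)B'(s)}\big]=-q(u,v)\nabla\widetilde G(v).
$$

Integrating by parts in $x$, the left side of the lemma becomes

$$
-\iint q(u,v)\nabla\widetilde G(v)\cdot\nabla\rho_\delta\,dx\,dy.
$$

Integrating by parts in $y$ gives the right side. All integrals converge absolutely, because $q=O(|u-v|)$ and $Q=O(|u-v|^2)$. $\square$

Set $M=\mathbb E\|u_0\|_2^2$ and

$$
\kappa_1=\|f'-g'\|_\infty+\xi\|f''\|_\infty,\qquad\kappa_2=\|A'-B'\|_\infty+\xi\|A''\|_\infty,\qquad\lambda=2L^2+\frac{\kappa_1}\delta+\frac{\kappa_2}{\delta^2}.
$$

**Lemma 4.2.** *For a.e. $t\in(0,T)$,*

$$
F_{u,v}(t)\le e^{\lambda t}\Big(F_{u,v}(0)+\frac{\gamma^2Mt}{\xi}\Big).\tag{4.1}
$$

*Proof.* Take $H$ and $\Psi$ as in Proposition 3.1. By the definition of $Q$, the two inner integrals in $J_t$ add up to

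$$
Q[A'(r)+B'(s)]\,\Delta\rho_\delta-Q[f'(r)-g'(s)]\cdot\nabla\rho_\delta .
$$

Since $|\nabla G(u)|^2+|\nabla\widetilde G(v)|^2\ge2\nabla G(u)\cdot\nabla\widetilde G(v)$, Lemma 4.1 yields

$$
J_t\le\mathbb E\iint\Big\{Q\Big[\big(\sqrt{A'(r)}-\sqrt{B'(s)}\big)^2\Big]\Delta\rho_\delta-Q[f'(r)-g'(s)]\cdot\nabla\rho_\delta+\mathcal NH(u,v)\,\rho_\delta\Big\}\,dx\,dy.\tag{4.2}
$$

For a.e. $(r,s)$,

$$
\big(\sqrt{A'(r)}-\sqrt{B'(s)}\big)^2\le|A'(r)-B'(s)|\le\|A'-B'\|_\infty+\|A''\|_\infty|r-s|,
$$

$$
|f'(r)-g'(s)|\le\|f'-g'\|_\infty+\|f''\|_\infty|r-s| .
$$

By (2.5), the first $Q$ in (4.2) lies between $0$ and $\kappa_2\beta(u-v)$, and the second has modulus at most $\kappa_1\beta(u-v)$. By (2.2), these two terms contribute at most $(\kappa_2/\delta^2+\kappa_1/\delta)F_{u,v}(t)$.

For the noise, put $w=u-v$. By (2.3) and (2.4),

$$
\begin{aligned}
\mathcal NH(u,v)&\le\frac1{2\langle w\rangle}\Big(|\sigma(u)-\widetilde\sigma(v)|^2+\int_{|z|>0}|\eta(u;z)-\widetilde\eta(v;z)|^2\,m(dz)\Big)\\
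&\le\frac{\gamma^2u^2+L^2w^2}{\langle w\rangle}\le\frac{\gamma^2u^2}\xi+2L^2\beta(w).
\end{aligned}
$$

Proposition 3.1 now gives, for a.e. $t$,

$$
F_{u,v}(t)\le F_{u,v}(0)+\int_0^t\Big(\lambda F_{u,v}(\tau)+\frac{\gamma^2}\xi\,\mathbb E\|u(\tau)\|_2^2\Big)\,d\tau.\tag{4.3}
$$

This inequality also controls the second moment. Apply it with $v\equiv0$, which is an entropy solution for the data $(0,f,A,\sigma,\eta)$. In that case $\gamma=0$, and $F_{u,0}=\mathbb E\int\beta_\xi(u)\,dx$ does not depend on $\delta$. Gronwall's lemma and $\delta\to\infty$ give $F_{u,0}(t)\le e^{2L^2t}F_{u,0}(0)$. Since $2\xi\beta_\xi(w)\uparrow w^2$ as $\xi\to\infty$, we obtain

$$
\mathbb E\|u(t)\|_2^2\le e^{2L^2t}M\qquad\text{for a.e. }t.
$$

Insert this in (4.3) for the original $v$. As $\lambda\ge2L^2$, Gronwall's lemma gives (4.1). $\square$

*Proof of the Main Theorem.* Let $V=\mathbb E\,TV(u_0)$. From $\|u_0(\cdot+h)-u_0\|_1\le|h|\,TV(u_0)$, (2.2) and (2.3),

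$$
F_{u,u}(0)\le c_dV\delta,\qquad F_{u,v}(0)\le\mathbb E\|u_0-v_0\|_1+c_dV\delta.\tag{4.4}
$$

This is the only use of total variation. By (2.3),

$$
|u(t,y)-v(t,y)|\le\beta\big(u(t,x)-u(t,y)\big)+\beta\big(u(t,x)-v(t,y)\big)+2\xi .
$$

Multiply by $\Phi(y)\rho_\delta(x-y)$, integrate, and take expectations. Then apply Lemma 4.2 to the pairs $(u,v)$ and $(u,u)$. For the second pair $\gamma$ vanishes and $\lambda$ is no larger. With (4.4), we get

$$
\mathbb E\int|u(t)-v(t)|\Phi\,dx\le2\xi\|\Phi\|_1+e^{\lambda t}\Big(\mathbb E\|u_0-v_0\|_1+2c_dV\delta+\frac{\gamma^2Mt}\xi\Big).\tag{4.5}
$$

Outside one null set of times, (4.5) holds for all rational $\xi,\delta>0$, and hence for all $\xi,\delta>0$ by continuity. We may therefore choose these parameters depending on $t$.

If $\delta>t\kappa_1+\sqrt{t\kappa_2}$, then

$$
\frac{t\kappa_1}{\delta}+\frac{t\kappa_2}{\delta^2}\le\frac{t\kappa_1+\sqrt{t\kappa_2}}{\delta}\le1,
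$$

so $\lambda t\le1+2L^2t$. Let $\delta\downarrow t\kappa_1+\sqrt{t\kappa_2}$, and then $\xi\downarrow\gamma\sqrt t$. This gives

$$
\begin{aligned}
\mathbb E\int|u(t)-v(t)|\Phi\,dx\le e^{1+2L^2t}\Big\{&\mathbb E\|u_0-v_0\|_1+\big(2\|\Phi\|_1+M\big)\gamma\sqrt t\\
&+2c_dV\Big(t\|f'-g'\|_\infty+\sqrt{t\|A'-B'\|_\infty}\Big)\\
&+2c_dV\Big(\|f''\|_\infty\gamma\,t^{3/2}+\sqrt{\|A''\|_\infty\gamma}\;t^{3/4}\Big)\Big\}.
\end{aligned}\tag{4.6}
$$

Finally,

$$
\gamma\le\sqrt2\max\{\mathcal E,\sqrt{\mathcal D}\},\qquad t^{3/2}\le T\sqrt t,\qquad\big(\|A''\|_\infty^2t\big)^{1/4}\le e^{\|A''\|_\infty^2t}.
$$

Thus (4.6) implies (2.1) with the stated constants. $\square$
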